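\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{itheo}{Theorem}
\newtheorem{icoro}[itheo]{Corollary}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}

\newcommand{\rem}{\paragraph{Remark :}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\free}[1]{\mathbf F_{#1}}
\newcommand{\burn}[2]{\mathbf B_{#1}(#2)}
\newcommand{\sca}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Growth of subgroups of free Burnside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

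\begin{abstract}
Let $G$ be a free Burnside group of large odd exponent $n$.
We prove that Grigorchuk's cogrowth formula holds for all subgroups of $G$, up to a factor that is exponentially close to $1$ in terms of $n$.
In particular a subgroup has the same exponential growth rate as $G$ if and only if it is co-amenable.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph{}
Let $k\geq2$ and $q=2k-1$.
The free Burnside group $G=\burn kn$ is obtained from the free group $\free k$ by killing all $n$-th powers.
We endow both groups with the word metric of a free basis of $\free k$.
For large odd $n$, P.S.~Novikov and S.I.~Adian proved that $G$ is infinite \cite{NovAdi68}.
Adian then showed that it has exponential growth \cite{Adi79} and is not amenable \cite{Adi82}.
R.~Coulon proved that its exponential growth rate $\lambda$ converges exponentially fast to $q$ as $n$ increases \cite{Cou12}.

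\paragraph{}
In this article we estimate the growth of all the subgroups of $G$.
Two numbers are attached to a subgroup $H$ of $G$ or of $\free k$.
The first is its \emph{growth rate}
\[
\lambda_H=\limsup_{r\to\infty}\sqrt[r]{|H\cap B(r)|},
\]
where $B(r)$ is the ball of radius $r$ in the ambient group.
The second is the spectral radius $\rho_H$ of the simple random walk on its Schreier graph.
By Kesten's criterion $\rho_H=1$ exactly when $H$ is \emph{co-amenable}, i.e.\ when the space of its cosets carries an invariant mean.
For a normal subgroup this says that the quotient is amenable.
In a free group the two numbers are linked through the function
\[
\Psi(x)=x+\frac qx\quad\text{if } x\geq\sqrt q,\qquad \Psi(x)=2\sqrt q\quad\text{if } x\leq\sqrt q.
\]

\begin{itheo}[Grigorchuk \cite{Gri80}, see also Cohen \cite{Coh82}]
\label{res: grigorchuk}
Every subgroup $H$ of $\free k$ satisfies $\Psi(\lambda_H)=2k\rho_H$.
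Equivalently,
\[
\Psi(q)-\Psi(\lambda_H)=2k(1-\rho_H).
\]
\end{itheo}

Hence a subgroup of $\free k$ has maximal growth rate if and only if it is co-amenable.
This criterion was the tool used by A.Y.~Ol'shanski\u\i\ and by Adian to exhibit non-amenable groups without free subgroups.
The problem of extending it to other ambient groups has a long history, for which we refer to \cite{CDS18}.
It was solved for hyperbolic groups by Coulon, F.~Dal'Bo and A.~Sambusetti \cite{CDS18}, and for strongly positively recurrent actions on hyperbolic spaces in \cite{CDST}.
These results rely on the dynamics of loxodromic isometries, which a periodic group never has.
We prove that the criterion is nevertheless true in free Burnside groups, and that the formula itself is almost unchanged.

\begin{itheo}
\label{res: main}
There exist $c>0$ and $n_0$ with the following property.
Let $k\geq2$, let $n\geq n_0$ be odd, and let $\lambda$ be the growth rate of $\burn kn$.
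Then every subgroup $H$ of $\burn kn$ satisfies
\[
\Psi(\lambda)-\Psi(\lambda_H)=(1+\epsilon_H)\cdot2k(1-\rho_H),\qquad\text{with }|\epsilon_H|\leq q^{-cn}.
\]
\end{itheo}

\begin{icoro}
\label{res: criterion}
Let $k\geq2$ and let $n\geq n_0$ be odd.
A subgroup $H$ of $\burn kn$ is co-amenable if and only if $\lambda_H=\lambda$.
In particular a $k$-generated group $Q$ of exponent $n$ is amenable if and only if the kernel of $\burn kn\twoheadrightarrow Q$ has growth rate $\lambda$.
\end{icoro}

The error in Theorem~\ref{res: main} is multiplicative, and this is its main point.
One can adapt the strategy of \cite{Cou12}, which is to count words without large powers, and we do so in Section~\ref{sec: aperiodic}.
However this only gives an additive error depending on $n$.
For a fixed exponent it says nothing once $1-\rho_H$ is smaller than this error, so it proves neither implication of Corollary~\ref{res: criterion}.
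All the elements of $G$ must be counted, including those whose geodesics run along many nested relations.

\paragraph{}
To that end we use the \emph{complete growth series} \cite{GriNag97}
\[
S(z)=\sum_{g\in G}g\,z^{|g|},
\]
whose coefficients lie in the group ring $\Z[G]$.
Let $T$ be the sum of the $k$ generators and their inverses.
In a free group the inverse of $S(z)$ is the expression $(1-zT+qz^2)/(1-z^2)$, familiar from Ihara's formula.
We show that the infinitely many relations of $G$ only add a small term, which converges beyond the critical radius $1/\lambda$.

\begin{itheo}
\label{res: series}
Let $\kappa=10^{-6}$.
If $k\geq2$ and $n\geq n_0$ is odd, then the complete growth series of $\burn kn$ satisfies
\[
S(z)^{-1}=\frac{1-zT+qz^2}{1-z^2}+\sum_{\ell\geq n/100}E_\ell z^\ell,
\]
where $E_\ell$ is supported in $B(\ell)$ and $\|E_\ell\|_1\leq q^{(1-2\kappa)\ell}$.
\end{itheo}

\paragraph{}
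Let us outline the proof.
We call a word \emph{degenerate} if it represents an element that is close to a power of a much shorter one.
Such words are exponentially rare.
The geometric input, proved in Section~\ref{sec: cut}, is the following.

\paragraph{Main fact.}
Concatenate two geodesic words without cancellation.
Assume that every degenerate subword is far from the junction, compared with its own length.
Then every geodesic of $G$ with the same endpoints passes through the junction.

\paragraph{}
It follows that a minimal obstruction to being a lexicographic geodesic is either a cancelling pair of letters, or a word of which a definite proportion is degenerate.
The inverse of $S(z)$ is a signed sum over chains of overlapping obstructions, as in the cluster method of I.~Goulden and D.~Jackson \cite{GouJac79}.
In Section~\ref{sec: inverse} we count these chains and obtain Theorem~\ref{res: series}.
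In Section~\ref{sec: subgroups} we let the series act on $\ell^2(G/H)$.
The error term is invariant under $g\mapsto g^{-1}$.
Hence, up to a scalar that does not depend on $H$, it is dominated by a small multiple of the Laplacian.
This is why the final error is multiplicative.
The same estimate shows that $\sum_{h\in H}\lambda^{-|h|}$ diverges exactly when the Schreier graph of $H$ is recurrent (Theorem~\ref{res: recurrence}).

\paragraph{}
We only treat free Burnside groups with their standard generators, and not the periodic quotients of arbitrary hyperbolic groups.
Nor do we decide whether an infinite finitely generated group of finite exponent can be amenable.
For large odd exponents, Corollary~\ref{res: criterion} turns this open problem into a question about the growth of normal subgroups of $\burn kn$.

\section{Geometry of free Burnside groups}
\label{sec: recall}

\paragraph{}
We collect here our notation and the three known results about Burnside groups that we need.
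From now on $G=\burn kn$ with $n$ odd.
The phrase ``$n$ is large'' means that $n$ exceeds an absolute constant, independent of $k$.
This is assumed throughout.

\paragraph{}
Let $A$ be a free basis of $\free k$.
Words are written in the alphabet $A\cup A^{-1}$.
A word $u$ has length $|u|$ and represents an element $\bar u$ of $G$.
It is \emph{geodesic} if $|u|$ equals the word length $|\bar u|$.
There are at most $2q^r$ reduced words of length at most $r$.
The \emph{positions} of $u$ are the integers $0,\dots,|u|$, seen as the gaps before, between and after its letters.
All but the first and the last are \emph{interior}.
A subword always comes with the interval of positions that it occupies.
Two subwords are \emph{disjoint} if they share no letter.
We write $X$ for the Cayley graph of $G$ and $d$ for its metric.

\paragraph{}
The first result is a Greendlinger lemma for quadrilaterals.

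\begin{theo}[Ol'shanski\u\i\ \cite{Ols91}]
\label{res: greendlinger}
Let $\theta>0$.
The following holds for every $k$ and all sufficiently large odd $n$.
Let $\gamma_1\gamma_2\gamma_3\gamma_4$ be a loop in $X$ whose four sides are labelled by reduced, possibly empty, words.
Assume that its label is non-trivial in $\free k$.
Then there exist a loop $C$ in $X$ of length $L\geq n$ labelled by a word $w^n$, a set $I\subset\{1,2,3,4\}$, and for every $i\in I$ an arc $c_i$ of $C$ and a subpath $\gamma'_i$ of $\gamma_i$, such that
\begin{enumerate}
\item the arcs $c_i$ do not overlap, and their total length is at least $(1-\theta)L$,
\item the two endpoints of $\gamma'_i$ are within distance $\theta L$ of the two respective endpoints of $c_i$,
\item $|\gamma'_i|\geq|c_i|-\theta L$.
\end{enumerate}
\end{theo}

\rem
In \cite{Ols91} this is expressed with diagrams.
A reduced diagram filling the loop is an $A$-map of positive rank (Lemma~19.4).
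The loop $C$ bounds the $\gamma$-cell given by Corollary~16.1, and the $c_i$ and $\gamma'_i$ are its contiguity arcs.
Point~(ii) is Lemma~15.3.
Point~(iii) follows from (ii), Lemma~15.1 and Theorem~17.1.
The auxiliary parameters in these statements can be taken as small as desired when $n$ is large.
We fix $\theta=10^{-5}$.

\paragraph{}
Put $m=\lfloor n/5\rfloor$.
A reduced word is \emph{aperiodic} if it has no subword $v^m$ with $v$ non-empty.

\begin{theo}[Adian \cite{Adi79}, see also \cite{ART}]
\label{res: aperiodic embed}
If $n$ is large, distinct aperiodic words represent distinct elements of $G$.
\end{theo}

The last result is the estimate behind the non-amenability of $G$.

\begin{theo}[Adian \cite{Adi82}, see also \cite{CGH99}]
\label{res: cogrowth}
If $n$ is large, the kernel of $\free k\twoheadrightarrow G$ has growth rate at most $q^{2/3}$.
\end{theo}

\section{Cut points of geodesics}
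\label{sec: cut}

\subsection{Degenerate words}

\begin{defi}
A reduced word $u$ of length $\ell\geq n/100$ is \emph{degenerate} if $\bar u=sg^jt$, where $s,g,t\in B(\ell/100)$ and $0\leq j\leq100\ell$.
\end{defi}

\begin{lemm}
\label{res: arcs degenerate}
In Theorem~\ref{res: greendlinger}, if $|\gamma'_i|\geq L/100$ then the label of $\gamma'_i$ is degenerate.
\end{lemm}

\begin{proof}
Let $\ell=|\gamma'_i|$, so that $n\leq L\leq100\ell$.
The label of $c_i$ has the form $v^jv'$, where $j\leq n$ and $|v'|\leq|v|=L/n\leq100\ell/n$.
The label of $\gamma'_i$ therefore represents $s\bar v^j\bar v't$, with $|s|,|t|\leq\theta L\leq\ell/1000$.
Since $n$ is large, $s$, $\bar v$ and $\bar v't$ belong to $B(\ell/100)$.
\end{proof}

\begin{lemm}
\label{res: count degenerate}
There are at most $q^{0.7\ell}$ degenerate words of length $\ell$.
\end{lemm}

\begin{proof}
Let $b_j$ be the number of reduced words of length $j$ that are trivial in $G$.
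Given two such non-empty words $u$ and $v$, there is a letter $a$ for which $uava^{-1}$ is reduced, because at most three letters are excluded.
Hence $b_ib_j\leq b_{i+j+2}$ for $i,j\geq1$.
Iterating this inequality and applying Theorem~\ref{res: cogrowth}, we get $b_j\leq q^{2(j+2)/3}$.
This bound also holds for $j=0$.

Let $N_g$ be the number of reduced words of length $\ell$ representing $g$.
Write two of them as $ux$ and $vx$, where $x$ is their longest common suffix.
Then $uv^{-1}$ is reduced and trivial in $G$.
Summing over $j=|x|$ gives
\[
\sum_{g\in G}N_g^2\leq\sum_{j=0}^\ell2q^jb_{2\ell-2j}\leq2(\ell+1)q^{4\ell/3+2}.
\]
The degenerate words of length $\ell$ represent at most $8(100\ell+1)q^{0.03\ell}$ elements.
By the Cauchy-Schwarz inequality their number is at most $40(\ell+1)q^{0.69\ell+1}$.
As $\ell\geq n/100$ and $n$ is large, this is less than $q^{0.7\ell}$.
\end{proof}

\subsection{Clean positions}

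We fix $K=10^4$.

\begin{defi}
A position $o$ of a reduced word $u$ is \emph{clean} if every degenerate subword $v$ of $u$ lies at distance more than $K|v|$ from $o$.
The distance is measured along $u$.
\end{defi}

A clean position of $u$ remains clean in every subword of $u$ that contains it.

\begin{prop}
\label{res: cut point}
Let $u=u_1u_2$ be a reduced word, where $u_1$ and $u_2$ are geodesic.
Assume that the position between $u_1$ and $u_2$ is clean.
Then every geodesic of $X$ from $1$ to $\bar u$ passes through $\bar u_1$.
In particular $u$ is geodesic.
\end{prop}

\begin{proof}
We argue by induction on $|u|$, and may assume that $u_1$ and $u_2$ are non-empty.
Let $\gamma\colon[-|u_1|,|u_2|]\to X$ be the path labelled by $u$ starting at $1$, so that $\gamma(0)=\bar u_1$.
By induction every proper subpath of $\gamma$ is geodesic.
Consequently
\begin{equation}
\label{eqn: almost geodesic}
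d(\gamma(s),\gamma(t))\geq|s-t|-2\qquad\text{for all }s,t.
\end{equation}
Suppose that a geodesic $\sigma$ with the same endpoints as $\gamma$ avoids $\gamma(0)$.
Call an integer $t$ \emph{close} if $d(\gamma(t),\sigma)\leq|t|/100$.
The two ends of the interval are close, whereas $0$ is not.
Let $t_+$ be the smallest positive close integer and $-t_-$ the largest negative one.
Let $\eta_\pm$ be a shortest path from $\gamma(\pm t_\pm)$ to $\sigma$.
Its length is at most $t_\pm/100$.
We consider the quadrilateral formed by $\gamma([-t_-,t_+])$, the paths $\eta_+$ and $\eta_-$, and a subpath of $\sigma$.

\paragraph{}
Assume first that its label is trivial in $\free k$.
Then it lifts to a geodesic quadrilateral in a tree, so $\gamma(0)$ lies on one of the three other sides.
It is not on $\sigma$.
It is not on $\eta_\pm$ either, since $d(\gamma(0),\gamma(\pm t_\pm))=t_\pm>|\eta_\pm|$.
This is impossible.

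\paragraph{}
Hence Theorem~\ref{res: greendlinger} provides a loop $C$ of length $L$.
We write $x_\gamma L$, $x_\sigma L$ and $x_\pm L$ for the lengths of the arcs of $C$ associated to the four sides, with value $0$ when there is no such arc.
Thus
\[
x_\gamma+x_\sigma+x_++x_-\geq1-\theta.
\]
An arc of length $xL$ corresponds to a subpath of length at least $(x-\theta)L$.
Going the other way around $C$, we see that the endpoints of this subpath are at distance at most $(1-x+2\theta)L$.
Three of the sides are geodesic and the fourth satisfies (\ref{eqn: almost geodesic}).
Since $L$ is large, each of the four numbers is therefore at most $1/2+2\theta$.
Note also that any two points within $\theta L$ of $C$ are at distance at most $L$.

\paragraph{Case 1:} $x_\gamma\geq1/50$.
The corresponding subpath $\gamma([t_1,t_2])$ has length at least $L/100$.
Its label is degenerate by Lemma~\ref{res: arcs degenerate}.
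Since $0$ is clean, we may assume by symmetry that
\[
100L<t_1<t_2\leq t_+.
\]
If $x_->0$ then $d(\gamma(t_1),\gamma(-t_-))\leq L+t_-/100$, which contradicts (\ref{eqn: almost geodesic}).
If $x_\sigma>0$ then $d(\gamma(t_1),\sigma)\leq L\leq t_1/100$, which contradicts the minimality of $t_+$.
Hence $x_\gamma+x_+\geq1-\theta$.
These two arcs cover $C$ except for a length at most $\theta L$, so $\gamma(t_1)$ is within $3\theta L$ of a point $y$ of $\eta_+$.
We obtain
\[
d(\gamma(t_1),\sigma)\leq3\theta L+|\eta_+|-d(\gamma(t_+),y)\leq6\theta L+\frac{t_+}{100}-(t_+-t_1).
\]
As $t_+-t_1\geq L/100$, the right-hand side is at most $t_1/100$.
So $t_1$ is close, which again contradicts the minimality of $t_+$.

\paragraph{Case 2:} $x_\gamma<1/50$.
Then $x_++x_-\geq0.47$, and by symmetry we may assume that $x_+\geq0.23$.
In particular $t_+\geq100|\eta_+|\geq22L$.
If $x_->0$ then
\[
d(\gamma(t_+),\gamma(-t_-))\leq L+\frac{t_++t_-}{100},
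\]
which contradicts (\ref{eqn: almost geodesic}).
Hence $x_++x_\sigma\geq1-\theta-1/50$, and both numbers are at least $0.47$.
The subpath of $\eta_+$ associated to $C$ thus has length at least $0.46L$, and both its endpoints are within $(1/50+3\theta)L$ of $\sigma$.
This is impossible, because $\eta_+$ is a shortest path to $\sigma$.
\end{proof}

\paragraph{}
We now order $A\cup A^{-1}$.
As in \cite{Cou12}, a \emph{lexicographic geodesic} is a geodesic word that comes first, in the lexicographic order, among the geodesic words representing the same element.
Every subword of a lexicographic geodesic is a lexicographic geodesic.

\begin{coro}
\label{res: lex concatenation}
In Proposition~\ref{res: cut point}, if $u_1$ and $u_2$ are lexicographic geodesics, then so is $u$.
\end{coro}

\begin{proof}
Every geodesic word representing $\bar u$ splits as $v_1v_2$, where $v_i$ is a geodesic word representing $\bar u_i$.
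The word $v_i$ has the same length as $u_i$ and does not precede it.
\end{proof}

\section{Inverting growth series}
\label{sec: inverse}

We first explain how to invert the series of a set of words.
We then apply this to aperiodic words, where the counting is easy, and to lexicographic geodesics.

\subsection{Clusters}

Let $\mathcal L$ be a set of reduced words that contains the empty word and the letters, and is closed under taking subwords.
Its \emph{series} is
\[
W(z)=\sum_{u\in\mathcal L}\bar u\,z^{|u|}\in\Z[G][[z]].
\]

\begin{defi}
An \emph{obstruction} is a word outside $\mathcal L$ all of whose proper subwords belong to $\mathcal L$.
A \emph{cluster} is a reduced word of length at least $2$ in which every interior position is interior to a subword that is an obstruction.
\end{defi}

A word belongs to $\mathcal L$ if and only if it contains no obstruction.
The only non-reduced obstructions are the words $aa^{-1}$, where $a$ is a letter.
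The next lemma is a form of the cluster method \cite{GouJac79}.

\begin{lemm}
\label{res: cluster}
Let $0<x\leq2/3$.
Assume that the sum $h$ of $x^{|v|}$ over all clusters $v$ is at most $1/20$.
Then
\[
W(z)^{-1}=\frac{1-zT+qz^2}{1-z^2}+\sum_\ell E_\ell z^\ell,
\]
where $E_\ell$ is supported in $B(\ell)$ and $\|E_\ell\|_1\leq x^{-\ell}$.
Moreover $E_\ell=0$ if every cluster is longer than $\ell$.
\end{lemm}

\begin{proof}
We work with non-commutative power series in $2k$ variables, one for each letter, so that no cancellation takes place.
The inverse of $\sum_{u\in\mathcal L}u$ is $\sum_u\mu(u)u$, where $u$ runs over all words.
Here $\mu(u)$ is the sum of $(-1)^j$ over the factorizations of $u$ into $j$ non-empty words of $\mathcal L$.
Thus
\[
W(z)^{-1}=\sum_u\mu(u)\,\bar u\,z^{|u|}.
\]

\paragraph{Claim 1:} $|\mu(u)|\leq1$.
Write $u=a_1\cdots a_\ell$.
Put $\mu_i=\mu(a_1\cdots a_i)$ and $s_i=\mu_0+\dots+\mu_i$, with $s_{-1}=0$.
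For $i\geq1$, let $j\leq i-1$ be the smallest index such that $a_{j+1}\cdots a_i\in\mathcal L$.
The definition of an inverse gives $\mu_j+\dots+\mu_i=0$, that is $s_i=s_{j-1}$.
Since $s_0=1$, every $s_i$ equals $0$ or $1$.
The claim follows.

\paragraph{Claim 2:} if $\mu(u)\neq0$, then every interior position of $u$ is interior to an obstruction.
Suppose that a position $o$ is not.
Adding or removing a cut at $o$ is then an involution on the factorizations of $u$ into words of $\mathcal L$.
It reverses the sign, so $\mu(u)=0$.

\paragraph{}
Call a word \emph{alternating} if each of its letters is the inverse of the previous one.
Such a word has a single factorization, so $\mu(u)=(-1)^{|u|}$.
The alternating words contribute
\[
1+\frac{2kz^2}{1-z^2}-\frac{zT}{1-z^2}=\frac{1-zT+qz^2}{1-z^2}.
\]
We define $E_\ell$ as the contribution of the other words of length $\ell$.

Let $u$ be a non-alternating word with $\mu(u)\neq0$.
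Cut it between any two consecutive letters that are inverse to each other.
The pieces are reduced.
By Claim~2, each piece of length at least $2$ is a cluster, and there is at least one such piece.
The word $u$ is determined by the list $v_1,\dots,v_t$ of these clusters and by the numbers of one-letter pieces before, between and after them.
By Claim~1,
\[
\sum_\ell\|E_\ell\|_1x^\ell\leq\sum_{t\geq1}\frac{h^t}{(1-x)^{t+1}}\leq\frac{9h}{1-3h}\leq1.\qedhere
\]
\end{proof}

\subsection{The case of aperiodic words}
\label{sec: aperiodic}

\begin{prop}
\label{res: inverse aperiodic}
If $\mathcal L$ is the set of aperiodic words, then $E_\ell=0$ for $\ell<m$, and $\|E_\ell\|_1\leq q^{2\ell/5}$ for all $\ell$.
\end{prop}

\begin{proof}
A reduced obstruction is an $m$-th power.
Hence a cluster $v$ is covered by subwords that are $m$-th powers, and in particular $|v|\geq m$.
Choose a minimal cover $p_1,\dots,p_t$, listed from left to right.
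No letter lies in three of these subwords, so $|p_1|+\dots+|p_t|\leq2|v|$.
The cluster is determined by the words $p_i$ and the lengths of their consecutive overlaps.
There are at most $|p_i|$ possibilities for the overlap of $p_i$ with $p_{i-1}$.
Taking $x=q^{-2/5}\leq2/3$, we get
\[
h\leq\sum_{t\geq1}y^t,\qquad\text{where }y=\sum_{j\geq1}2q^j\cdot mj\cdot q^{-mj/5}.
\]
Since $n$ is large, $h\leq1/20$ and Lemma~\ref{res: cluster} applies.
\end{proof}

\subsection{The case of lexicographic geodesics}

If $\mathcal L$ is the set of lexicographic geodesics, its series is $S(z)$.
The next proposition is therefore Theorem~\ref{res: series}.
Recall that $\kappa=10^{-6}$.

\begin{prop}
\label{res: inverse geodesic}
If $\mathcal L$ is the set of lexicographic geodesics, then $E_\ell=0$ for $\ell<n/100$, and $\|E_\ell\|_1\leq q^{(1-2\kappa)\ell}$ for all $\ell$.
\end{prop}

\begin{proof}
By Corollary~\ref{res: lex concatenation}, a reduced obstruction has no clean interior position.
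The same is then true of a cluster.
In particular a cluster contains a degenerate subword, so its length is at least $n/100$.

Let $v$ be a cluster of length $\ell$.
We select degenerate subwords of $v$ one after the other, each time taking a longest one that is disjoint from those already selected.
When the process stops, every degenerate subword shares a letter with a selected subword that is at least as long.
Hence every interior position of $v$ is within $(K+1)|p|$ of a selected subword $p$.
If $D$ is the total length of the selected subwords, we get $\ell-1\leq(2K+4)D$, and so $D\geq\ell/(3K)$.

Fix a family of disjoint intervals of $[0,\ell]$, each of length at least $n/100$, with total length $D$.
By Lemma~\ref{res: count degenerate}, at most $2q^{\ell-D}q^{0.7D}$ reduced words of length $\ell$ are degenerate on all these intervals.
If $D\geq\ell/(3K)$, this is at most
\[
2q^{\ell-\ell/(30K)}\,q^{-D/5}.
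\]
A family is specified by saying, for each letter, whether an interval starts there and how long it is.
The sum of $q^{-D/5}$ over all families is thus at most $(1+\eta)^\ell$, where $\eta=\sum_{j\geq n/100}q^{-j/5}$.
Now $1/(30K)>3\kappa$ and $n$ is large.
So the number of clusters of length $\ell\geq n/100$ is at most
\[
2(1+\eta)^\ell q^{\ell-\ell/(30K)}\leq q^{(1-3\kappa)\ell}.
\]
For $x=q^{-1+2\kappa}$ this gives $h\leq\sum_{\ell\geq n/100}q^{-\kappa\ell}\leq1/20$.
We conclude with Lemma~\ref{res: cluster}.
\end{proof}

\section{Growth of subgroups}
\label{sec: subgroups}

\paragraph{}
Put $\epsilon=q^{-\kappa n/200}$.
We consider two series $W(z)$, each with its own radius $R$.
\begin{itemize}
\item In the \emph{aperiodic case}, $W$ is the series of aperiodic words and $R=(q+2\epsilon)^{-1/2}$.
\item In the \emph{geodesic case}, $W=S$ and $R=q^{-1+\kappa}$.
\end{itemize}
Let $\psi(z)=z^{-1}+qz$, so that $\Psi(x)=\psi(1/x)$ for $x\geq\sqrt q$.
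In both cases $R^{-2}-q\geq2\epsilon$.
In the geodesic case we even have $R^{-2}-q\geq5$, that is $\psi'\leq-5$ on $(0,R]$.
We write
\[
W(z)^{-1}=\frac z{1-z^2}\,Q(z),\qquad Q(z)=\psi(z)-T+U(z),
\]
where
\[
U(z)=(1-z^2)\sum_\ell E_\ell z^{\ell-1}=\sum_{g\in G}u_g(z)\,g.
\]
By Propositions~\ref{res: inverse aperiodic} and \ref{res: inverse geodesic}, $E_\ell$ vanishes for $\ell<n/100$, and $\|E_\ell\|_1R^\ell\leq q^{-\kappa\ell}$.
Since $R\geq1/q$ and $n$ is large, for $|z|\leq R$ we have
\begin{equation}
\label{eqn: small}
\sum_{g\in G}\left(1+|g|^2\right)\left(|u_g(z)|+|u'_g(z)|\right)\leq\sum_{\ell\geq n/100}8\ell^3q^{2-\kappa\ell}\leq\epsilon.
\end{equation}
The anti-automorphism $g\mapsto g^{-1}$ fixes $W(z)$, hence also its inverse.
Therefore $u_g=u_{g^{-1}}$.

\paragraph{}
Let $H$ be a subgroup of $G$.
We let $G$ act on $\ell^2(G/H)$ and view all these series as operators.
The top of the spectrum of $T$ is $2k\rho_H$.
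The functions $u_g$ have real Taylor coefficients, so $U(z)^*=U(\bar z)$.
For $z\in(0,R]$ the operator $Q(z)$ is thus self-adjoint.
We denote the bottom of its spectrum by $\beta(z)$.
By (\ref{eqn: small}), $Q'(z)\leq-\epsilon$.
So $\beta$ is continuous and decreasing, and it tends to $+\infty$ at $0$.
We put
\[
z_H=\sup\left\{z\in(0,R]\ \middle|\ \beta(z)>0\right\}.
\]
Then $\beta(z_H)\geq0$, with equality if $z_H<R$.

\begin{prop}
\label{res: radius}
In both cases $z_H\geq\min\{R,1/\lambda_H\}$.
In the geodesic case equality holds.
\end{prop}

\begin{proof}
Let $z$ be a non-real number with $|z|\leq R$.
We have $\Im\psi(z)=(q-|z|^{-2})\Im z$.
Moreover $\|U(z)-U(\bar z)\|\leq2\epsilon|\Im z|$ by (\ref{eqn: small}).
Consequently every unit vector $\xi$ satisfies $|\Im\sca{Q(z)\xi}\xi|\geq\epsilon|\Im z|$.
Hence $Q(z)$ is invertible, and
\begin{equation}
\label{eqn: resolvent}
\left\|Q(z)^{-1}\right\|\leq\frac1{\epsilon|\Im z|}.
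\end{equation}

Put $r=\min\{R,1/\lambda_H\}$.
In both cases the words of $\mathcal L$ represent distinct elements of $G$ (see Theorem~\ref{res: aperiodic embed}).
So for $x,y\in G$, at most $|H\cap B(\ell+|x|+|y|)|$ words of $\mathcal L$ of length $\ell$ represent an element of $yHx^{-1}$.
It follows that every matrix entry of $W(z)$ converges for $|z|<r$.
For a finitely supported unit vector $\xi$, the function
\[
F_\xi(z)=\frac z{1-z^2}\sca{W(z)\xi}\xi
\]
is therefore holomorphic on the disc $|z|<r$.
It equals $\sca{Q(z)^{-1}\xi}\xi$ for small $z\neq0$.
By analytic continuation this remains true at the points of the disc that are non-real or belong to $(0,z_H)$.

Suppose that $z_H<r$.
We use a classical application of the maximum principle.
Choose $s>0$ such that the closed disc of centre $z_H$ and radius $s$ lies in $\{0<|z|<r\}$.
On its boundary, $|(z-z_H)^2-s^2|=2s|\Im z|$.
By (\ref{eqn: resolvent}), the function $\left((z-z_H)^2-s^2\right)F_\xi(z)$ is bounded by $2s/\epsilon$ on the boundary, hence on the whole disc.
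For real $z\in(z_H-s/2,z_H)$ we obtain
\[
\sca{Q(z)^{-1}\xi}\xi\leq\frac8{3s\epsilon}.
\]
This bound does not depend on $\xi$, and $Q(z)^{-1}$ is a positive operator of norm $1/\beta(z)$.
So $\beta(z)\geq3s\epsilon/8$ on this interval, which contradicts $\beta(z_H)=0$.
This proves the first assertion.

In the geodesic case, let $\xi$ be the Dirac mass at the coset $H$.
Then
\[
\sca{W(z)\xi}\xi=\sum_{h\in H}z^{|h|}.
\]
This series has non-negative coefficients.
Since $Q(z)$ is invertible on $(0,z_H)$, its sum continues analytically along that interval.
By Pringsheim's theorem its radius of convergence is at least $z_H$.
Hence $z_H\leq1/\lambda_H$.
\end{proof}

The aperiodic case gives the cogrowth formula up to an additive error.

\begin{prop}
\label{res: additive}
Every subgroup $H$ of $G$ satisfies
\[
2k\rho_H-3\epsilon\leq\Psi(\lambda_H)\leq2k\rho_H.
\]
\end{prop}

\begin{proof}
The preimage of $H$ in $\free k$ has the same Schreier graph as $H$, and its growth rate is at least $\lambda_H$.
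As $\Psi$ is non-decreasing, the upper bound follows from Theorem~\ref{res: grigorchuk}.

For the lower bound we use the aperiodic case.
The inequality $\beta(z_H)\geq0$ and (\ref{eqn: small}) give $\psi(z_H)\geq2k\rho_H-\epsilon$.
Since $\psi$ decreases on $(0,q^{-1/2}]$, Proposition~\ref{res: radius} yields
\[
\psi\left(\min\{R,1/\lambda_H\}\right)\geq2k\rho_H-\epsilon.
\]
If $1/\lambda_H\leq R$, the left-hand side is $\Psi(\lambda_H)$.
Otherwise it is $\psi(R)$.
Since $|\psi'|\leq2\epsilon$ on $[R,q^{-1/2}]$, we have $\psi(R)\leq2\sqrt q+2\epsilon\leq\Psi(\lambda_H)+2\epsilon$.
\end{proof}

\paragraph{}
From now on we are in the geodesic case.
Let $\Delta=2k-T$ be the Laplacian.
We introduce the scalar functions
\[
u(z)=\sum_{g\in G}u_g(z)\qquad\text{and}\qquad\phi(z)=\psi(z)-2k+u(z).
\]
They do not depend on $H$.

\begin{lemm}
\label{res: laplacian}
For every subgroup $H$ and every $z\in(0,R]$,
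\[
\phi(z)+(1-\epsilon)\Delta\leq Q(z)\leq\phi(z)+(1+\epsilon)\Delta.
\]
\end{lemm}

\begin{proof}
Since $u_g=u_{g^{-1}}$, every $\xi\in\ell^2(G/H)$ satisfies
\[
\sca{U(z)\xi}\xi=u(z)\|\xi\|^2-\frac12\sum_{g\in G}u_g(z)\|g\xi-\xi\|^2.
\]
Moreover $\sca{\Delta\xi}\xi=\sum_{a\in A}\|a\xi-\xi\|^2$.
The triangle inequality then gives $\|g\xi-\xi\|^2\leq|g|^2\sca{\Delta\xi}\xi$.
The lemma follows from (\ref{eqn: small}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res: main}]
Let $\delta=2k(1-\rho_H)$ be the bottom of the spectrum of $\Delta$, and put $P=\Psi(\lambda)-\Psi(\lambda_H)$.
We shall prove that
\[
|P-\delta|\leq\frac{3\epsilon}\kappa\,\delta.
\]
Since $n$ is large, this gives the theorem with $c=\kappa/400$.
Observe first that
\begin{equation}
\label{eqn: threshold}
2k-\Psi\left(q^{1-\kappa}\right)=\left(q^\kappa-1\right)\left(q^{1-\kappa}-1\right)\geq2\kappa.
\end{equation}
Proposition~\ref{res: additive} applied to $G$ itself gives $2k-3\epsilon\leq\Psi(\lambda)\leq2k$.
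In particular $\lambda>q^{1-\kappa}$.
For $H=G$ the function $\beta$ is $\phi$, so Proposition~\ref{res: radius} shows that
\[
\phi(1/\lambda)=0.
\]

\paragraph{Case 1:} $\lambda_H\leq q^{1-\kappa}$.
By Proposition~\ref{res: additive}, $|P-\delta|\leq3\epsilon$.
The same proposition and (\ref{eqn: threshold}) give $\delta\geq2\kappa-3\epsilon\geq\kappa$.
The inequality follows.

\paragraph{Case 2:} $\lambda_H>q^{1-\kappa}$.
By Proposition~\ref{res: radius}, $z_H=1/\lambda_H<R$, and hence $\beta(1/\lambda_H)=0$.
Lemma~\ref{res: laplacian} then yields
\[
\left|\phi(1/\lambda_H)+\delta\right|\leq\epsilon\delta.
\]
On the other hand,
\[
-\phi(1/\lambda_H)=\phi(1/\lambda)-\phi(1/\lambda_H)=P+u(1/\lambda)-u(1/\lambda_H).
\]
On $(0,R]$ we have $|u'|\leq\epsilon$ and $\psi'\leq-5$.
Therefore $|u(1/\lambda)-u(1/\lambda_H)|\leq\epsilon P/5$.
Altogether $|P-\delta|\leq\epsilon\delta+\epsilon P/5$, which implies $|P-\delta|\leq2\epsilon\delta$.
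\end{proof}

\begin{proof}[Proof of Corollary~\ref{res: criterion}]
By Theorem~\ref{res: main}, $\rho_H=1$ if and only if $\Psi(\lambda_H)=\Psi(\lambda)$.
The function $\Psi$ is constant below $\sqrt q$ and increasing above, and $\lambda>\sqrt q$.
So this happens if and only if $\lambda_H=\lambda$.
\end{proof}

\rem
Since $\Psi$ is $1$-Lipschitz, Theorem~\ref{res: main} also gives the explicit gap $\lambda-\lambda_H\geq k(1-\rho_H)$ for every subgroup $H$.

\paragraph{}
We finish with the behaviour of the growth series of $H$ at the critical point.

\begin{theo}
\label{res: recurrence}
Let $H$ be a subgroup of $G$.
Let $\mathcal G_H\in[1,\infty]$ be the expected number of visits to the coset $H$ of the simple random walk on the Schreier graph, started at that coset.
Then
\[
\frac{\mathcal G_H}{1+\epsilon}\leq\frac{2k}{\lambda-\lambda^{-1}}\sum_{h\in H}\lambda^{-|h|}\leq\frac{\mathcal G_H}{1-\epsilon}.
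\]
In particular the series diverges if and only if the Schreier graph is recurrent.
It converges for every normal subgroup of infinite index.
\end{theo}

\begin{proof}
Let $\xi$ be the Dirac mass at $H$.
For $0<z<1/\lambda$ we have $\phi(z)>0$ and
\[
\sum_{h\in H}z^{|h|}=\left(z^{-1}-z\right)\sca{Q(z)^{-1}\xi}\xi.
\]
By Lemma~\ref{res: laplacian}, $Q(z)$ lies between $(1-\epsilon)(\phi(z)+\Delta)$ and $(1+\epsilon)(\phi(z)+\Delta)$.
Taking inverses reverses the order of positive operators.
As $z$ increases to $1/\lambda$, $\phi(z)$ decreases to $0$, and $\sca{(\phi(z)+\Delta)^{-1}\xi}\xi$ increases to $\mathcal G_H/2k$.
This proves the inequalities.
Finally, by N.~Varopoulos' theorem a finitely generated recurrent group is virtually abelian (see \cite{Woe00}).
If it is also periodic, it is finite.
\end{proof}

\end{document}
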